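\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capac}{cap}
\newcommand{\D}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gr}{\mathcal{G}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\So}{\mathscr{S}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf{1}}

\title{\textbf{Wolff potentials, isoperimetry and the growth of the $1/H$-flow}}
\author{Claude}
\date{Autonomous unpublished manuscript}

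\begin{document}
\maketitle

\begin{abstract}
On a manifold satisfying an isoperimetric inequality with concave profile $I$, we bound the Dirichlet solutions of $-\Delta_pv=\mu$ pointwise by the Wolff potential of the model manifold with profile $I/C$. The constant $C$ is absolute: it does not depend on $p$, on the dimension or on $I$. No curvature bound, doubling property or Poincar\'e inequality is assumed. We deduce that the weak inverse mean curvature flow grows at least as fast as in the model, and in particular linearly on non-amenable covers. We also answer two questions of Benatti, Mari, Rigoli, Setti and Xu, and prove the Green kernel estimate they conjectured, up to the numerical value of its constant.
\end{abstract}

\tableofcontents

\section{Introduction}

The weak inverse mean curvature flow (IMCF) of G. Huisken and T. Ilmanen \cite{HI} is, by an observation of R. Moser \cite{Moser}, the limit as $p\to1$ of the potential theory of the $p$-Laplacian. To obtain a proper flow in this way one needs pointwise bounds for potentials that survive the limit, and finding them under weak geometric assumptions is a main theme of \cite{KN,MRS,BMRSX}. The basic pointwise bound of nonlinear potential theory is the Wolff potential estimate of T. Kilpel\"ainen and J. Mal\'y \cite{KM}. Its known versions are set in doubling spaces, with constants that depend on $p$ and on the dimension. In this paper we show that the estimate follows from isoperimetry alone, for every concave profile and with an absolute constant. Bounds for the Green kernel and for the flow come out as special cases.

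\subsection{Main theorems}

Throughout, $M$ is a complete, connected, noncompact Riemannian manifold of dimension $n\ge2$. We write $|E|$ and $P(E)$ for the volume and the perimeter of a set, $r$ for the distance from a point $o\in M$, and $\omega_{n-1}$ for the area of the unit sphere of $\R^n$.

A \emph{profile} is a continuous concave function $I:[0,\infty)\to[0,\infty)$, vanishing only at $0$, such that $\int_0^1dm/I(m)<\infty$. Our geometric assumption is
\begin{equation}\label{iso}
P(E)\ge I(|E|)\qquad\forall\,E\Subset M. \tag{$\mathrm{ISO}_I$}
\end{equation}
A profile determines a volume function $V$ and an area function $A$ on $[0,\infty)$ by
\[
t=\int_0^{V(t)}\frac{dm}{I(m)},\qquad A=V'=I\circ V.
\]
They measure the balls and spheres about the center of a rotationally symmetric model, in which those balls realize equality in \eqref{iso}. For $1<p<\infty$, the \emph{Wolff potential} of a nonnegative Radon measure $\mu$ with respect to $I$ is
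\[
\W^\mu_I(x)=\int_0^\infty\left(\frac{\mu(B_t(x))}{A(t)}\right)^{\frac1{p-1}}dt.
\]
For a radial measure on the model, this is exactly the value at the center of the minimal nonnegative solution of $-\Delta_pv=\mu$. The profile $I/C$ has area function $A(t/C)/C$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ (one can take $C_0=10^{12}$) with the following property. Suppose that $M$ satisfies \eqref{iso} for a profile $I$. Let $1<p<\infty$, let $\mu$ be a nonnegative Radon measure on an open set $\Omega\Subset M$, and let $v\in W^{1,p}_0(\Omega)$ satisfy $-\Delta_pv\le\mu$. Then
\begin{equation}\label{eq:main}
v(x)\le\W^\mu_{I/C_0}(x)=C_0\int_0^\infty\left(\frac{C_0\,\mu(B_{C_0t}(x))}{A(t)}\right)^{\frac1{p-1}}dt
\end{equation}
at each $x\in\Omega$ where $v$ is lower semicontinuous or approximately continuous.
\end{theorem}

The bound does not involve $\Omega$, so it passes to potentials on $M$ defined by exhaustion. For measures of infinite energy see Remark \ref{rem:limits}. Taking $\mu=\delta_o$ we get an estimate for the Green kernel $\gr_p$, the minimal positive solution of $-\Delta_p\gr_p=\delta_o$.

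\begin{corollary}\label{cor:green}
Suppose that \eqref{iso} holds and that $A^{-1/(p-1)}$ is integrable at infinity. Then $M$ is $p$-nonparabolic and
\[
\gr_p(x)\le C_0^{\frac p{p-1}}\int_{r(x)/C_0}^\infty A(t)^{-\frac1{p-1}}\,dt\qquad\forall\,x\in M\backslash\{o\}.
\]
\end{corollary}

As in \cite{BMRSX}, an \emph{IMCF core} with pole $o$ is a weak IMCF $u$ on $M\backslash\{o\}$ such that $u-(n-1)\log r\to0$ at $o$. A flow is \emph{proper} if its sublevel sets are bounded. We set $w_p=(1-p)\log\gr_p$.

\begin{theorem}\label{thm:imcf}
Suppose that $M$ satisfies \eqref{iso} for an unbounded profile $I$.
\begin{enumerate}[label=(\roman*),topsep=2pt,itemsep=0pt]
\item There is a unique proper IMCF core $u$ with pole $o$, and
\[
u(x)\ge\log\frac{A(r(x)/C_0)}{C_0\,\omega_{n-1}}\qquad\forall\,x\in M\backslash\{o\}.
\]
\item If $I(m)\ge m^\delta$ for some $\delta>0$ and all large $m$, then $\gr_p$ exists for $p$ close to $1$, and $w_p\to u+\log\omega_{n-1}$ in $C^0_\loc(M\backslash\{o\})$ as $p\to1$.
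\item The proper IMCF $u_0$ issuing from a $C^{1,1}$ domain $E_0\Subset M$ satisfies
\[
u_0(x)\ge\log\frac{A(d(x,E_0)/C_0)}{C_0\,P(E_0)}\qquad\forall\,x\in M\backslash\overline{E_0}.
\]
\end{enumerate}
\end{theorem}

We complement these results with an estimate under a weighted $L^p$ Sobolev inequality. Its proof is separate and much shorter.

\begin{theorem}\label{thm:sobolev}
Let $1<p<\nu$, let $\eta$ be a positive, continuous, nondecreasing function on $[0,\infty)$, and let $\Omega\subset M$ be a connected open set containing $o$. Suppose that
\begin{equation}\label{eq:sobolev}
\left(\int_\Omega\eta(r)^{-\frac p{\nu-p}}|\psi|^{\frac{\nu p}{\nu-p}}\right)^{\frac{\nu-p}\nu}\le\So\int_\Omega|\D\psi|^p\qquad\forall\,\psi\in\Lip_c(\Omega).
\end{equation}
Then the Green kernel $\gr$ of $\Delta_p$ on $\Omega$ with pole $o$ exists, and
\[
\gr(x)^{p-1}\le C(\nu)\,\So^{\nu/p}\,\eta(2r(x))\,r(x)^{p-\nu}\qquad\forall\,x\in\Omega\backslash\{o\}.
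\]
\end{theorem}

Let us compare these statements with earlier work. In $\R^n$, the lower and upper Wolff estimates are due to Kilpel\"ainen and Mal\'y \cite{KM92,KM}. Other proofs were given in \cite{TW,KK}, and versions for doubling spaces with a Poincar\'e inequality can be found in \cite{BMS,Hara}. For Green kernels under similar assumptions, see I. Holopainen \cite{Holopainen}. A general isoperimetric inequality is the natural setting for the comparison theorem of G. Talenti \cite{Talenti}, see \cite{GP} for a recent Riemannian version. That theorem controls the volume of the superlevel sets of $v$, but says nothing about their position. For $p=2$ and sufficiently regular profiles, bounds in terms of the distance can be obtained by integrating the heat kernel estimates of A. Grigor'yan \cite{Grigoryan}, a method which relies on linearity. We know of no previous Wolff estimate for a general profile.

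As for the flow, K. Xu \cite{Xu} constructed proper solutions from bounded sets under isoperimetric assumptions weaker than ours. His bound for the diameter of $\{u<t\}$ contains a factor $e^t$, so it gives at most logarithmic growth. L. Benatti, L. Mari, M. Rigoli, A. G. Setti and K. Xu \cite[Theorem 1.2]{BMRSX} obtained the core and the optimal growth $(n-1)\log r$ for the Euclidean profile $I(m)=c_Im^{1-1/n}$. Theorem \ref{thm:imcf} gives the growth of the model for every unbounded profile. For instance, the universal cover of a closed manifold with non-amenable fundamental group satisfies \eqref{iso} with $I(m)=c(m+m^{1-1/n})$, cf.\ \cite{Brooks}, and there we obtain $u\ge c'r-C$ for $r\ge1$.

For the Euclidean profile, Corollary \ref{cor:green} reads
\[
w_p\ge(n-p)\log r-C(n,c_I)+(p-1)\log\frac{n-p}{p-1}\qquad\forall\,p\in(1,n).
\]
The last term is nonnegative for $p\le(n+1)/2$. This answers \cite[Question 1.6]{BMRSX} affirmatively, with the proviso that for $n=2$ the exponent must stay away from $2$, as is already necessary in $\R^2$. Theorem \ref{thm:imcf}(ii) answers \cite[Question 1.5]{BMRSX}. The estimate of Theorem \ref{thm:sobolev} was claimed in \cite[Theorem 3.6]{MRS}, and became \cite[Conjecture 3.1]{BMRSX} after a gap was found in its proof. The point at issue was whether the constant stays bounded as $p\to1$. We prove that it does, but we do not recover the explicit value written there. The question of \cite{BMRSX} on local approximation of a given flow was settled by W.-C. Chen and C.-K. Lien \cite{CL}.

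\begin{remark}
Radial measures in Euclidean and hyperbolic spaces show that \eqref{eq:main} is optimal up to the value of $C_0$, which we have not tried to optimize. It cannot be smaller than $2$. Indeed, $\mathbb H^2\times\R$ satisfies \eqref{iso} with $I(m)=(1-\delta)m+c\delta m^{2/3}$ for all $\delta\in(0,1)$, while along the $\R$ factor $\gr_2=e^{-(1/2+o(1))r}$.
\end{remark}

The proof of Theorem \ref{thm:main} keeps the outer scheme of \cite{KM}: a level is raised while a ball shrinks to $x$. What we propagate is the volume of the superlevel set, together with the flux of $|\D v|^{p-2}\D v$ through all higher levels. Since $A$ need not be doubling, the flux has to decrease at each step by a factor which may be arbitrarily large. We obtain this gain from differential inequalities for a local version of the fake distance of \cite{MRS}. High levels are handled with an exponential weight, in the spirit of S. Agmon \cite{Agmon}. Intermediate levels are handled with a De Giorgi type argument, related to the diameter estimates in \cite{Xu,BMRSX}.

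\subsection{Two consequences of the uniformity}

To our knowledge, the uniformity in $n$ and $p$ is new even in Euclidean space. There, the reverse inequality holds as well.

\begin{corollary}\label{cor:euclid}
Let $1<p<n$, and let $\mu$ be a nonnegative Radon measure on $\R^n$ which belongs to the dual of $W^{1,p}_0(B_j)$ for each ball $B_j=B_j(0)$. Let $v$ be the increasing limit of the lower semicontinuous solutions $v_j\in W_0^{1,p}(B_j)$ of $-\Delta_pv_j=\mu$, and let $\W^\mu$ be the Wolff potential with $A(t)=\omega_{n-1}t^{n-1}$. Then
\[
32^{-\frac n{p-1}}\,\W^\mu\le v\le C_0^{\frac n{p-1}}\,\W^\mu\qquad\text{on }\R^n.
\]
\end{corollary}

As $p\to1$, the $(p-1)$-th power of a Wolff potential turns into a fractional maximal function. This leads to a Meyers--Ziemer type inequality, whose Euclidean case is treated in \cite{BMOPR}.

\begin{corollary}\label{cor:endpoint}
Suppose that \eqref{iso} holds, let $\mu$ have a nonnegative density in $L^1_\loc(M)$, and set $\mathcal M\mu(x)=\sup_{t>0}\mu(B_{C_0t}(x))/A(t)$. Then
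\[
\int_M|f|\,d\mu\le C_0\int_M|\D f|\,\mathcal M\mu\qquad\forall\,f\in\Lip_c(M).
\]
\end{corollary}

Both corollaries are proved in Section \ref{sec:cor}.

\section{Preliminaries}

For Green kernels and weak IMCF we refer to \cite{MRS,BMRSX} and \cite{HI,Xu}. Integrals with no indicated measure are taken with respect to the Riemannian volume, and functions in $W_0^{1,p}(\Omega)$ are extended by zero.

\subsection{The model functions}

A profile is nondecreasing, hence $A$ is nondecreasing and $V$ is convex. Define
\[
h=\frac AV=\frac{I(V)}V,\qquad\kappa=I'(V),
\]
where $I'$ is the right derivative. The function $A$ is locally Lipschitz on $(0,\infty)$, and $A'=\kappa A$ almost everywhere. By concavity, $h$ and $\kappa$ are nonincreasing and $0\le\kappa\le h$. Therefore, for $0<s\le t$,
\begin{equation}\label{eq:growth}
A(t)\le e^{(t-s)h(s)}A(s),\qquad V(s)\le e^{-(t-s)h(t)}V(t).
\end{equation}
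The convexity of $V$ gives $th(t)\ge1$ and $V(2t)\ge2V(t)$.

We shall use the following consequence of the layer cake formula. Let $\varrho\ge0$ be a function and $\mathfrak n$ a measure such that $\mathfrak n(\{\varrho<t\})\le V(t)$ for $0<t\le\sigma$. If $g\ge0$ is nonincreasing, $D\subset\{\varrho<\sigma\}$ and $\mathfrak n(D)\le V(s)$, then
\begin{equation}\label{eq:rearr}
\int_Dg(\varrho)\,d\mathfrak n\le\int_0^sg(t)A(t)\,dt.
\end{equation}

\subsection{Level sets and test functions}

Given functions $f$ and $g\ge0$ on $M$, we denote by $f_\#g$ the image under $f$ of the measure with density $g$. Distribution functions such as $m(s)=|\{f<s\}|$ are always defined by strict inequalities. They are left continuous, and $dm=f_\#1$ is their Stieltjes measure.

If $f\in W^{1,1}_\loc(M)$ and $\{f<\sigma\}\Subset M$, then \eqref{iso} and the coarea formula give the inequality of measures
\begin{equation}\label{eq:coarea}
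I(m(s))\,ds\le f_\#|\D f|\qquad\text{on }(-\infty,\sigma).
\end{equation}
For a distance function, this yields $|B_t(x)|\ge V(t)$. Recall also that $\D f=0$ almost everywhere on the preimage of a null set. Hence $f_\#(g|\D f|^k)$ is absolutely continuous whenever $k>0$.

Let $v$ and $\mu$ be as in Theorem \ref{thm:main}. If $\phi\in W^{1,p}_0(\Omega)$ and $0\le\phi\le\bar\phi$ for a Lipschitz function $\bar\phi$, then
\begin{equation}\label{eq:test}
\int|\D v|^{p-2}\langle\D v,\D\phi\rangle\le\int\bar\phi\,d\mu.
\end{equation}
To see this, approximate $\phi$ by $\phi_k\in\Lip_c(\Omega)$ and test with $\min\{(\phi_k)_+,\bar\phi\}$. For a Lipschitz function $\zeta\ge0$ and $0\le a<b$, the choice $\phi=\zeta\min\{(v-a)_+,b-a\}$ gives
\begin{equation}\label{eq:flux}
\frac1{b-a}\int_{\{a<v<b\}}\zeta|\D v|^p\le\int\zeta\,d\mu+\int_{\{v>a\}}|\D\zeta|\,|\D v|^{p-1}.
\end{equation}

\section{The Wolff potential estimate}

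We restate Theorem \ref{thm:main} in a slightly stronger form, which is useful on parabolic manifolds.

\begin{theorem}\label{thm:cut}
In the setting of Theorem \ref{thm:main}, let $T$ satisfy $V(T)\ge|\Omega|$ and $\Omega\subset B_T(x)$. Then
\[
v(x)\le C_0\int_0^T\left(\frac{C_0\,\mu(B_{C_0t}(x))}{A(t)}\right)^{\frac1{p-1}}dt.
\]
\end{theorem}

We fix the constants
\[
N=1000,\qquad\lambda=1-\frac4N,\qquad R=20N^2,\qquad\Gamma=6N.
\]
Replacing $I$ by $I/\Gamma$, we assume in this section that
\begin{equation}\label{eq:isoG}
P(E)\ge\Gamma\,I(|E|)\qquad\forall\,E\Subset M,
\end{equation}
so that \eqref{eq:coarea} holds with $\Gamma I$ on the left. This normalization will be undone at the end. All balls are centered at $x$, and $d$ is the distance from $x$.

\subsection{From one scale to the next}

\begin{definition}
A triple $(\sigma,\ell,F)$ with $\sigma,F>0$ and $\ell\ge0$ is \emph{admissible} if
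\begin{align}
&|\{v>\ell\}\cap B_{R\sigma}|\le V(\sigma),\label{eq:admV}\\
&\int_{\{a<v<b\}\cap B_{R\sigma}}|\D v|^p\le F\,(b-a)\qquad\forall\,b>a\ge\ell.\label{eq:admF}
\end{align}
\end{definition}

A triple remains admissible when $\ell$ or $F$ is increased. The core of the argument is the following step.

\begin{proposition}\label{prop:step}
Suppose that $(\sigma,\ell,\alpha A(\lambda\sigma))$ is admissible and that
\begin{equation}\label{eq:smallmass}
\alpha\ge16\,\frac{\mu(B_{R\sigma})}{A(\sigma/2)}.
\end{equation}
Then $\big(\lambda\sigma,\ \ell+(1-\lambda)\sigma\alpha^{\frac1{p-1}},\ \alpha A(\lambda^2\sigma)\big)$ is admissible.
\end{proposition}

We set up the notation for its proof. Multiplying $v$ and $\ell$ by a constant $c$, and $\mu$ and $\alpha$ by $c^{p-1}$, we may assume that $\alpha A(\lambda\sigma)=1$. Define
\[
L=20N\sigma,\qquad r_k=(N-k)L,\qquad B^k=B_{r_k}\quad(0\le k\le4),
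\]
so that $B^0=B_{R\sigma}$ and $B^4=B_{R\lambda\sigma}$. Set also
\[
\mu_0=\mu(B^0),\qquad t_0=\Big(1-\frac8N\Big)\sigma,\qquad h_0=h(t_0),\qquad\chi=\sigma h_0\ge1.
\]
The number $\chi$ plays the role of the dimension at scale $\sigma$, and it can be arbitrarily large. By \eqref{eq:growth},
\begin{equation}\label{eq:Aratio}
A(\sigma)\le e^{8\chi/N}A(t_0),
\end{equation}
and also
\[
A(\sigma/2)\le\frac4\sigma V(3\sigma/4)\le\frac4\sigma e^{-\chi/5}V(t_0)\le4e^{-\chi/5}A(t_0).
\]
Since $t_0\le\lambda\sigma$, assumption \eqref{eq:smallmass} therefore implies
\begin{equation}\label{eq:mu0}
\mu_0\le\tfrac14e^{-\chi/5}.
\end{equation}

Let $G(t)=\ell+\int_t^\sigma A^{-1/(p-1)}$ for $0<t\le\sigma$. We define the \emph{fake distance} $\varrho:M\to[0,\sigma]$ by
\[
v=G(\varrho)\quad\text{where }\ell<v<G(0^+),
\]
and put $\varrho=\sigma$ where $v\le\ell$, and $\varrho=0$ where $v\ge G(0^+)$. Thus $\varrho$ is a Lipschitz function of $v$. Writing $y=|\D\varrho|$, we have
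\begin{equation}\label{eq:field}
|\D v|^{p-2}\D v=-\frac{y^{p-2}\D\varrho}{A(\varrho)}\qquad\text{on }\{0<\varrho<\sigma\}.
\end{equation}
For any bounded weight $\zeta\ge0$, a change of variables shows that the density of $\varrho_\#(\zeta y^p)$ at $t$ equals $A(t)$ times the density of $v_\#(\zeta|\D v|^p)$ at $G(t)$. In particular, \eqref{eq:admF} gives
\begin{equation}\label{eq:energy}
\varrho_\#(\one_{B^0}y^p)\le A(t)\,dt.
\end{equation}

\subsection{Estimates for the fake distance}

The first lemma is a local form of Talenti's comparison.

\begin{lemma}\label{lem:volume}
For $0<t\le\sigma$,
\[
|\{\varrho<t\}\cap B^1|\le V(t),\qquad\int_{\{\varrho<t\}\cap B^1}|\D v|^{p-1}\le2t.
\]
\end{lemma}

\begin{proof}
Let $f=\max\{\varrho,\,d-r_0+\sigma\}$ and $m(t)=|\{f<t\}|$. Then $f=\varrho$ on $B^1$, and $\{f<\sigma\}=\{v>\ell\}\cap B^0$. Since $|\D f|\le1+y^p\one_{\{f=\varrho\}}$, from \eqref{eq:coarea} and \eqref{eq:energy} we get
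\[
\Gamma I(m)\,dt\le dm+A\,dt\qquad\text{on }(0,\sigma).
\]
Hence $dm\ge(\Gamma-1)\,dV$ on every interval where $m\ge V$. If $m(t_1)>V(t_1)$ for some $t_1$, it follows that $m-V$ is nondecreasing on $[t_1,\sigma]$. Then $m(\sigma)>V(\sigma)$, against \eqref{eq:admV}.

This proves the first inequality, and shows that $\varrho>0$ almost everywhere in $B^1$. By \eqref{eq:field}, $|\D v|^{p-1}\le(1+y^p)/A(\varrho)$ on $\{0<\varrho<\sigma\}$. The second inequality follows from \eqref{eq:rearr} with $g=1/A$, applied to the measures with densities $\one_{B^1}$ and $\one_{B^1}y^p$.
\end{proof}

Next we show that, at high levels, only an exponentially small flux can enter from outside. Define
\[
\Phi=\int_{\{\varrho<t_0\}\cap B^2}|\D v|^{p-1}.
\]

\begin{lemma}\label{lem:high}
It holds $\Phi\le\frac L{10}\,e^{42\chi/N}\big(\mu_0+e^{-19\chi}\big)$.
\end{lemma}

\begin{proof}
Set $q=h_0/N$ and $\eps=e^{-qL}=e^{-20\chi}$, and consider the weight
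\[
\zeta=\big(e^{-q(d-r_2)_+}-\eps\big)_+.
\]
It equals $1-\eps$ on $B^2$, vanishes outside $B^1$, and satisfies $|\D\zeta|\le q(\zeta+\eps)\one_{B^1}$.

For $k\in\{1,p-1,p\}$, let $a_k$ be the density of $\varrho_\#(\zeta y^k)$ on $(0,t_0)$. To absorb the error due to the cutoff, we add a copy of the model with weight $\eps$:
\[
m(t)=\int_{\{\varrho<t\}}\zeta+\eps V(t),\qquad b_k=a_k+\eps A.
\]
By Lemma \ref{lem:volume}, $\eps V\le m\le V$. We derive three inequalities, valid for almost every $t\in(0,t_0)$.

First, H\"older's inequality on thin slabs $\{t\le\varrho<t'\}$, in the disjoint union of $M$ and of the model (where $y=1$), gives $b_k\le(m')^{1-k/p}b_p^{k/p}$. Hence
\begin{equation}\label{eq:h1}
b_1\,b_{p-1}\le m'\,b_p.
\end{equation}

Second, the positive superlevel sets of $\zeta\one_{\{\varrho<t\}}$ have volume at most $V(t)$, so their perimeter is at least $h(t)$ times their volume. By the coarea formula,
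\[
h(t)\int_{\{\varrho<t\}}\zeta\le a_1(t)+\int_{\{\varrho<t\}}|\D\zeta|\le a_1(t)+q\,m(t).
\]
Adding $\eps hV=\eps A$ to both sides and using $q\le h(t)/2$, we find
\begin{equation}\label{eq:h2}
b_1\ge\tfrac12\,h\,m.
\end{equation}

Third, \eqref{eq:flux}, \eqref{eq:field} and Lemma \ref{lem:volume} yield
\[
\frac{a_p(t)}{A(t)}\le\mu_0+\int_{\{\varrho<t\}}|\D\zeta||\D v|^{p-1}\le\mu_0+q\int_0^t\frac{a_{p-1}}A+2q\eps t.
\]
Therefore
\begin{equation}\label{eq:h3}
\frac{b_p(t)}{A(t)}\le U(t):=\mu_0+\eps(1+q\sigma)+q\int_0^t\frac{b_{p-1}}A.
\end{equation}

By Lemma \ref{lem:volume}, $U$ is absolutely continuous on $[0,t_0]$. Combining \eqref{eq:h1}--\eqref{eq:h3},
\[
(\log U)'=\frac{q\,b_{p-1}}{AU}\le\frac{q\,m'}{b_1}\le\frac{2q}h\,\frac{m'}m.
\]
Write $\log m=\log V+\gamma$, where $-20\chi\le\gamma\le0$. The function $1/h$ is continuous and nondecreasing, so integration by parts gives, for $0<s<t_0$,
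\begin{align*}
\int_s^{t_0}\frac{m'}{hm}\le\int_{[s,t_0)}\frac{d\log m}h
&=t_0-s+\frac{\gamma(t_0)}{h_0}-\frac{\gamma(s)}{h(s)}-\int_s^{t_0}\gamma\,d\Big(\frac1h\Big)\\
&\le\sigma+\frac{20\chi}{h_0}=21\sigma.
\end{align*}
Thus $U(t_0)\le e^{42\chi/N}U(0)\le e^{42\chi/N}(\mu_0+e^{-19\chi})$. On the other hand, $U(t_0)\ge q(1-\eps)\Phi\ge10\Phi/L$.
\end{proof}

It remains to treat the levels with $t_0<\varrho<\lambda\sigma$. We show that if they filled more volume than $\Phi$ and $\mu_0$ account for, then \eqref{eq:isoG} would make this volume grow too fast for \eqref{eq:admV} to hold.

\begin{lemma}\label{lem:mid}
It holds
\[
\int_{\{\varrho<\lambda\sigma\}\cap B^3}|\D v|^{p-1}\le e^{32\chi/N}\big(6\Phi+\sigma\mu_0\big).
\]
\end{lemma}

\begin{proof}
Let $\bar\varrho=\max\{\varrho,t_0\}$, $\bar y=|\D\bar\varrho|$ and $f=\bar\varrho+(d-r_3)_+$. Note that $\{f<\sigma\}\subset\{v>\ell\}\cap B^2$. For $s\in[t_0,\sigma]$ define
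\[
m(s)=|\{f<s\}|,\qquad Y(s)=2^{-p}\int_{\{f<s\}}\bar y^p.
\]
Both functions vanish at $t_0$. Let $J(\xi)=\min\{h_0\xi,I(\xi)\}$, a concave function.

\medskip
\noindent\textbf{Claim 1.} There is a nonnegative measure $\tau$ on $[t_0,\sigma)$, with total mass $|\tau|\le A(t_0)\Phi+(\sigma-t_0)A(\sigma)\mu_0$, such that on $[t_0,\sigma)$
\begin{align}
dY&\le dm+2J(Y)\,ds+2^{1-p}\tau,\label{eq:m1}\\
\Gamma I(m)\,ds&\le3\,dm+2\,dY.\label{eq:m2}
\end{align}

\noindent\emph{Proof.} Inequality \eqref{eq:m2} follows from \eqref{eq:coarea}, since $|\D f|\le1+\bar y\le3+2^{1-p}\bar y^p$.

For \eqref{eq:m1}, take $0\le\theta\in C_c((-\infty,\sigma))$ and put $\Theta(s)=\int_s^\infty\theta$. We use \eqref{eq:test} with $\phi=A(\bar\varrho)\Theta(f)$. This is a Lipschitz function of $(v,d)$ which vanishes for $v\le\ell$, and we can take $\bar\phi=A(\sigma)\Theta(t_0+(d-r_3)_+)$. By \eqref{eq:field},
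\[
|\D v|^{p-2}\langle\D v,\D\phi\rangle\ge
\begin{cases}
\theta(f)(y^p-y^{p-1})-\kappa(\varrho)\Theta(f)y^p&\text{on }\{t_0<\varrho<\sigma\},\\
-A(t_0)\theta(f)|\D v|^{p-1}&\text{on }\{\varrho<t_0\},
\end{cases}
\]
and the left-hand side vanishes almost everywhere else. Moreover,
\[
\int\bar\phi\,d\mu\le A(\sigma)\mu_0\int_{t_0}^\sigma\theta,\qquad\Theta(f)=\int\theta(s)\one_{\{f<s\}}\,ds.
\]
As $\theta$ is arbitrary, we obtain on $[t_0,\sigma)$
\begin{equation}\label{eq:m3}
f_\#\bar y^p\le f_\#\bar y^{p-1}+\Big(\int_{\{f<s\}}\kappa(\bar\varrho)\bar y^p\Big)ds+\tau,
\end{equation}
where $\tau=A(t_0)f_\#\big(\one_{\{\varrho<t_0\}}|\D v|^{p-1}\big)+A(\sigma)\mu_0\,ds$.

The integral in parentheses is at most $h_02^pY(s)$, since $\kappa\le h_0$ on $[t_0,\sigma]$. It is also at most $I(2^pY(s))$, by \eqref{eq:energy} and \eqref{eq:rearr} with $g=\kappa$, because $\int_0^t\kappa A=I(V(t))$. Hence it is at most $J(2^pY)\le2^pJ(Y)$. We insert this and $\bar y^{p-1}\le\frac12\bar y^p+2^{p-1}$ into \eqref{eq:m3}, and divide by $2^{p-1}$ to get \eqref{eq:m1}. \hfill$\Box$

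\medskip
\noindent\textbf{Claim 2.} Let $\EE_*=2^{1-p}|\tau|e^{24\chi/N}$. Then $m(\lambda\sigma)\le\EE_*$ and $Y(\lambda\sigma)\le\frac72\EE_*$.

\smallskip
\noindent\emph{Proof.} Define
\[
Z=(Y-2m)_+,\qquad\EE(s)=2h_0\int_{t_0}^sZ+2^{1-p}\tau([t_0,s)).
\]
Since $J(Y)\le J(2m)+J(Z)\le2I(m)+h_0Z$, Claim 1 gives
\begin{equation}\label{eq:m4}
dY\le dm+4I(m)\,ds+d\EE,\qquad(\Gamma-8)I(m)\,ds\le5\,dm+2\,d\EE.
\end{equation}
As $\Gamma-8\ge20$, these imply $dY\le2\,dm+\frac32d\EE$. Integrating from $t_0$,
\begin{equation}\label{eq:m5}
Y\le2m+\tfrac32\EE.
\end{equation}
Hence $\EE(s)\le2^{1-p}|\tau|+3h_0\int_{t_0}^s\EE$, and Gronwall's lemma gives $\EE\le\EE_*$ on $[t_0,\sigma]$.

Suppose that $m(\lambda\sigma)>\EE_*$. On $[\lambda\sigma,\sigma]$, the nondecreasing function $\hat m=m+\frac25\EE$ then satisfies $0<\hat m\le2m$, so that $I(m)\ge I(\hat m)/2$. By \eqref{eq:m4}, $d\hat m\ge\frac{\Gamma-8}{10}I(\hat m)\,ds$. Therefore
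\[
V^{-1}(\hat m(\sigma))\ge\frac{\Gamma-8}{10}\cdot\frac{4\sigma}N>2\sigma.
\]
But \eqref{eq:admV} gives $\hat m(\sigma)\le2V(\sigma)\le V(2\sigma)$, a contradiction. This proves the bound for $m$, and the bound for $Y$ follows from \eqref{eq:m5}. \hfill$\Box$

\medskip
Since $f=\bar\varrho$ on $B^3$, Claim 2 yields
\[
\int_{\{t_0<\varrho<\lambda\sigma\}\cap B^3}|\D v|^{p-1}
\le\frac1{A(t_0)}\int_{\{f<\lambda\sigma\}}\Big(\frac{\bar y^p}2+2^{p-1}\Big)
\le\frac92\,e^{24\chi/N}\frac{|\tau|}{A(t_0)}.
\]
By \eqref{eq:Aratio}, $|\tau|/A(t_0)\le\Phi+\frac8Ne^{8\chi/N}\sigma\mu_0$. The set $\{\varrho\le t_0\}\cap B^3$ contributes at most $\Phi$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Let $\ell'=G(\lambda\sigma)$. Then $\{v>\ell'\}=\{\varrho<\lambda\sigma\}$, and $\ell'\le\ell+(1-\lambda)\sigma\alpha^{1/(p-1)}$ because $\alpha=1/A(\lambda\sigma)$. By Lemma \ref{lem:volume},
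\[
|\{v>\ell'\}\cap B^4|\le V(\lambda\sigma).
\]
Now apply \eqref{eq:flux} with $\zeta=\min\{1,(r_3-d)_+/L\}$ and $b>a\ge\ell'$. By Lemmas \ref{lem:mid} and \ref{lem:high} and by \eqref{eq:mu0},
\begin{align*}
\frac1{b-a}\int_{\{a<v<b\}\cap B^4}|\D v|^p
&\le\mu_0+\frac{e^{32\chi/N}}L\big(6\Phi+\sigma\mu_0\big)\\
&\le e^{74\chi/N}\big(2\mu_0+e^{-19\chi}\big)\le e^{74\chi/N-\chi/5}\le e^{-8\chi/N}.
\end{align*}
Finally, \eqref{eq:Aratio} and $t_0\le\lambda^2\sigma$ give $e^{-8\chi/N}\le A(\lambda^2\sigma)/A(\lambda\sigma)=\alpha A(\lambda^2\sigma)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cut}}

If $\mu(\Omega)=\infty$ there is nothing to prove, and if $\mu(\Omega)=0$ then $v\le0$. So let $0<\mu(\Omega)<\infty$. Choose $\sigma_0$ with $V(\sigma_0)\ge|\Omega|$ and $\Omega\subset B_{\sigma_0}$, and define
\[
\sigma_j=\lambda^j\sigma_0,\qquad\beta_j=16\frac{\mu(B_{R\sigma_j})}{A(\sigma_j/2)},\qquad\alpha_j=\max_{i\le j}\beta_i,\qquad\ell_j=\sum_{k<j}(\sigma_k-\sigma_{k+1})\alpha_k^{\frac1{p-1}}.
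\]
By \eqref{eq:flux} with $\zeta=1$, the triple $(\sigma_0,0,\alpha_0A(\lambda\sigma_0))$ is admissible. By Proposition \ref{prop:step} and induction, so is $(\sigma_j,\ell_j,\alpha_jA(\lambda\sigma_j))$ for every $j$. Bounding the maximum in $\alpha_k^{1/(p-1)}$ by a sum, we get
\begin{equation}\label{eq:levels}
|\{v>\ell_j\}\cap B_{R\sigma_j}|\le V(\sigma_j)\le\tfrac12|B_{R\sigma_j}|,\qquad\ell_j\le\sum_{i<j}\sigma_i\beta_i^{\frac1{p-1}}.
\end{equation}
If $v(x)>\sup_j\ell_j$, then $\{v>\sup_j\ell_j\}$ has density one at $x$, which is excluded by \eqref{eq:levels}. The interval $[\sigma_{i+1}/2,\sigma_i/2]$ has length $2\sigma_i/N$, and its points $t$ satisfy $A(t)\le A(\sigma_i/2)$ and $R\sigma_i<3Rt$. Hence
\[
v(x)\le\sum_{i\ge0}\sigma_i\beta_i^{\frac1{p-1}}\le\frac N2\int_0^{\sigma_0}\left(\frac{16\,\mu(B_{3Rt})}{A(t)}\right)^{\frac1{p-1}}dt.
\]
To undo the normalization \eqref{eq:isoG}, we replace $V(t)$ and $A(t)$ by $V(t/\Gamma)$ and $A(t/\Gamma)/\Gamma$, and take $\sigma_0=\Gamma T$. This gives
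\[
v(x)\le\frac{N\Gamma}2\int_0^T\left(\frac{16\,\Gamma\,\mu(B_{3R\Gamma t})}{A(t)}\right)^{\frac1{p-1}}dt.
\]
The largest of the three constants is $3R\Gamma=3.6\cdot10^{11}$. Theorems \ref{thm:cut} and \ref{thm:main} follow. \qed

\begin{remark}\label{rem:limits}
Suppose that $v_k,\mu_k$ satisfy the assumptions on $\Omega$, that $v_k\to v$ almost everywhere, and that $\mu_k\to\mu$ weakly on $M$. For fixed $j$, \eqref{eq:levels} involves finitely many balls, and it passes to the limit if closed balls are used in $\beta_i$. Since $R\sigma_i<3Rt$ in the last step, the estimate holds for $v$ and $\mu$. It therefore covers the solutions obtained by approximation for an arbitrary finite measure.
\end{remark}

\section{Decay estimates for the Green kernel}

\subsection{Proof of Corollary \ref{cor:green}}

Let $\gr$ be the Dirichlet kernel of a smooth domain $\Omega\Subset M$ with pole $o$, and let $T>\operatorname{diam}\Omega$ satisfy $V(T)\ge|\Omega|$. If $p>n$, Theorem \ref{thm:cut} applies directly to $\gr$. If $p\le n$, we apply it to $\min\{\gr,k\}\in W^{1,p}_0(\Omega)$. For this function, $\mu$ is a probability measure supported on $\{\gr=k\}$, a set which shrinks to $o$ as $k\to\infty$. In both cases
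\begin{equation}\label{eq:greenT}
\gr(x)\le C_0^{\frac p{p-1}}\int_{r(x)/C_0}^TA^{-\frac1{p-1}}\qquad\forall\,x\in\Omega\backslash\{o\}.
\end{equation}
The corollary follows by exhausting $M$. \qed

\subsection{Proof of Theorem \ref{thm:sobolev}}

The oscillation of $\log\gr$ on a ball is typically of order $1/(p-1)$. We therefore run De Giorgi's iteration on $\log\gr^{p-1}$, after a standard point selection has bounded this function from above. Below, $C\ge1$ denotes constants depending only on $\nu$.

By exhaustion, we may assume that $\Omega$ is smooth and relatively compact. Extended by zero, $\gr$ is continuous on $M\backslash\{o\}$. Fix $x\in\Omega\backslash\{o\}$, and put
\[
s=r(x),\qquad\vartheta=1-\frac p\nu,\qquad S=\So\,\eta(2s)^{p/\nu}.
\]
By \eqref{eq:sobolev},
\begin{equation}\label{eq:sob2}
\Big(\int_{B_{2s}(o)}|\psi|^{p/\vartheta}\Big)^\vartheta\le S\int|\D\psi|^p\qquad\forall\,\psi\in W^{1,p}_0(\Omega).
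\end{equation}
Let $x'$ maximize $(s/2-d(x,\cdot))^{\nu-p}\gr^{p-1}$ on $\overline{B_{s/2}(x)}$. Set $2\rho=s/2-d(x,x')>0$ and $\Lambda=\gr(x')^{p-1}$. Then
\begin{equation}\label{eq:pick}
s^{\nu-p}\gr(x)^{p-1}\le4^\nu\rho^{\nu-p}\Lambda,\qquad\gr^{p-1}\le2^\nu\Lambda\ \text{ on }B_\rho(x').
\end{equation}

The function $z=\log(\gr^{p-1}/\Lambda)$ solves $\operatorname{div}(e^z|\D z|^{p-2}\D z)=0$ in $\Omega\backslash\{o\}$. For $k\in[-1,0]$ and $0\le\zeta\in\Lip_c(B_\rho(x'))$, testing with $\zeta^p(z-k)_+$ gives
\[
\int e^z\zeta^p|\D(z-k)_+|^p\le p^p\int e^z(z-k)_+^p|\D\zeta|^p.
\]
Both integrands vanish unless $-1\le z\le\nu\log2$. Hence
\begin{equation}\label{eq:cacc}
\int\big|\D\big(\zeta(z-k)_+\big)\big|^p\le C\|\D\zeta\|_\infty^p\,|\{z>k\}\cap\supp\zeta|.
\end{equation}
Define
\[
k_j=-\frac{1+2^{-j}}2,\qquad\rho_j=\frac{1+2^{-j}}2\rho,\qquad b_j=S^{\nu/p}\rho^{-\nu}\,|\{z>k_j\}\cap B_{\rho_j}(x')|.
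\]
From \eqref{eq:sob2} and \eqref{eq:cacc}, with $k=k_j$ and a cutoff between the radii $\rho_{j+1}$ and $\rho_j$, we get $b_{j+1}^\vartheta\le C4^{\nu j}b_j$. Thus
\[
b_0\ge b_j^{\vartheta^j}\prod_{i<j}\big(C4^{\nu i}\big)^{-\vartheta^i}.
\]
Since $z(x')=0$, continuity gives $\inf_jb_j>0$. As $\vartheta<1-1/\nu$, letting $j\to\infty$ we conclude that $b_0\ge1/C$.

Finally, apply \eqref{eq:sob2} to $\psi=\min\{\gr,a\}$ with $a^{p-1}=\Lambda/e$. Its $p$-energy equals $a$, see \cite[(2.3)]{BMRSX}. Therefore
\[
\big(S^{-\nu/p}\rho^\nu b_0\big)^\vartheta\le\frac{eS}\Lambda.
\]
This gives $\rho^{\nu-p}\Lambda\le CS^{\nu/p}=C\So^{\nu/p}\eta(2s)$, and the theorem follows from \eqref{eq:pick}. \qed

\section{Growth estimates for the IMCF}

In this section we prove Theorem \ref{thm:imcf}. We rely on three known facts.
\begin{enumerate}[label=(\alph*),topsep=2pt,itemsep=0pt]
\item If $v_p$ is positive and $p$-harmonic in an open set, then $|\D(p-1)\log v_p|$ is bounded on each compact subset, by a constant independent of $v_p$ and of $p$ close to $1$ \cite[Theorem 1.1]{KN}.
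\item Locally uniform limits of such functions $(1-p)\log v_p$, as $p\to1$, are weak IMCFs \cite{Moser,KN}.
\item If two weak IMCFs in a domain $\Omega$ have the same initial condition, their sublevel sets at a given time coincide whenever both are relatively compact in $\Omega$. Similarly, there is at most one proper core with a given pole. See \cite[Theorem 2.2]{HI} and \cite[Section 1.1]{BMRSX}.
\end{enumerate}

\begin{lemma}\label{lem:limit}
Let $I$ be an unbounded profile, let $p_j\to1$, and let $\gr^j$ be the $p_j$-Green kernels with pole $o$ of domains $\Omega_j$ increasing to $M$, where $\Omega_j=M$ is allowed. Suppose that
\begin{equation}\label{eq:limsup}
\limsup_{j\to\infty}\ \sup_{\{r\ge s\}}(\gr^j)^{p_j-1}\le\frac{C_0}{A(s/C_0)}\qquad\forall\,s>0.
\end{equation}
Then $(1-p_j)\log\gr^j-\log\omega_{n-1}$ converges in $C^0_\loc(M\backslash\{o\})$ to a proper IMCF core, which satisfies the bound in Theorem \ref{thm:imcf}(i).
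\end{lemma}

\begin{proof}
Choose $k>0$ and $\rho<\min\{\operatorname{inj}(o),\pi/(2k)\}$ such that the sectional curvature on $B_\rho(o)$ lies in $[-k^2,k^2]$. Let $a_\pm(t)$ be the area of a sphere of radius $t$ in the space form of curvature $\pm k^2$, and set
\[
g^j_\pm=\int_r^\rho a_\pm(t)^{-\frac1{p_j-1}}\,dt.
\]
By Laplacian comparison, $g^j_-$ is $p_j$-subharmonic and $g^j_+$ is $p_j$-superharmonic in $B_\rho(o)\backslash\{o\}$. For large $j$, both are asymptotic to $\gr^j$ at $o$, by \cite[Theorem 2.1]{BMRSX}. The comparison principle thus gives
\[
g^j_-\le\gr^j\le g^j_++\max_{\partial B_\rho(o)}\gr^j\qquad\text{in }B_\rho(o)\backslash\{o\}.
\]
Since $a_\pm$ are increasing on $(0,\rho)$, we have $(g^j_\pm)^{p_j-1}\to1/a_\pm(r)$.

In particular, $(1-p_j)\log\gr^j$ stays bounded at each point of $B_\rho(o)\backslash\{o\}$. By (a) and (b), every subsequence has a further subsequence which converges locally uniformly to a weak IMCF $w$ on $M\backslash\{o\}$. Near the pole,
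\[
\frac1{a_-(r)}\le e^{-w}\le\max\Big\{\frac1{a_+(r)},\frac{C_0}{A(\rho/C_0)}\Big\},
\]
so $w-\log\omega_{n-1}$ is a core. By \eqref{eq:limsup}, $e^w\ge A(r/C_0)/C_0$. As $A$ is unbounded, the core is proper. It is unique by (c), and hence the whole sequence converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:imcf}]
(i) Take an exhaustion of $M$ by smooth domains $\Omega_j\Subset M$, with corresponding numbers $T_j$ as in \eqref{eq:greenT}. Choose $p_j\to1$ so fast that $T_j^{p_j-1}\to1$. By \eqref{eq:greenT},
\[
(\gr^j)^{p_j-1}\le(C_0T_j)^{p_j-1}\frac{C_0}{A(r/C_0)},
\]
and Lemma \ref{lem:limit} applies.

(ii) For large $t$ we have $V(t)\ge ct$, and so $A(t)\ge(ct)^\delta$. Thus Corollary \ref{cor:green} applies when $p-1<\delta$. As $p\to1$, the norm of $1/A$ in $L^{1/(p-1)}(s,\infty)$ tends to its supremum $1/A(s)$. Hence \eqref{eq:limsup} holds with $\Omega_j=M$ along every sequence $p_j\to1$.

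(iii) The proper flow $u_0$ exists by (i) and \cite[Theorem 3.1]{HI}, as in \cite[Corollary 1.4]{BMRSX}. Let $\Omega$ be a smooth domain with $E_0\Subset\Omega\Subset M$, and let $v_p\in W^{1,p}_0(\Omega)$ be the $p$-capacitary potential of $\overline{E_0}$. The measure $-\Delta_pv_p$ is supported on $\partial E_0$ and has mass $\capac_p(\overline{E_0},\Omega)$. By Theorem \ref{thm:cut}, for some $T$ independent of $p$,
\[
v_p(x)^{p-1}\le(C_0T)^{p-1}\,\frac{C_0\capac_p(\overline{E_0},\Omega)}{A(d(x,E_0)/C_0)}.
\]
The competitors $(1-d(\cdot,E_0)/\eps)_+$ show that $\limsup_{p\to1}\capac_p(\overline{E_0},\Omega)\le P(E_0)$.

By \cite[Theorem 1.10]{BMRSX}, $(1-p)\log v_p$ converges to a weak IMCF $u_\Omega$ in $\Omega$ with initial condition $E_0$. So $u_\Omega$ satisfies the claimed bound, which does not depend on $\Omega$. Given $t>0$, it follows that for large $\Omega$ both $\{u_\Omega<t\}$ and $\{u_0<t\}$ are relatively compact in $\Omega$. By (c), $u_0=u_\Omega$ on $\{u_0<t\}\backslash E_0$. As $t$ is arbitrary, the proof is complete.
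\end{proof}

\section{The Euclidean case and the endpoint \texorpdfstring{$p=1$}{p=1}}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:euclid}]
For the Euclidean profile, the area function of $I/C_0$ is $C_0^{-n}A$. The upper bound is thus Theorem \ref{thm:main}. For the lower bound we follow the iteration in \cite{KM92}, and replace the Harnack inequality by Aleksandrov reflection.

Let now all balls be centered at $x$, and let $B_\rho$ lie in the domain of $v_j$. Let $z\in W^{1,p}_0(B_\rho)$ be the lower semicontinuous solution of $-\Delta_pz=\mu|_{B_{\rho/8}}$. Put $\mu_1=\mu(B_{\rho/8})$ and $k=\max_{\partial B_{\rho/2}}z$. By comparison, $v_j\ge z+\inf_{B_\rho}v_j$ on $B_\rho$.

Take $\xi'\in B_{\rho/4}$ and $\xi\in\partial B_{\rho/2}$. The hyperplane bisecting these points is at distance at least $(|\xi-x|-|\xi'-x|)/2>\rho/8$ from $x$. In the cap that it cuts off from $B_\rho$, which contains $\xi$, the function $z$ is $p$-harmonic and its reflection is a nonnegative supersolution. By comparison, $z(\xi)\le z(\xi')$. Hence $z\ge k$ on $B_{\rho/4}$.

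Outside $B_{\rho/2}$ we have $z\le k$, and testing with $\min\{z,k\}$ gives $\int_{\{z\le k\}}|\D z|^p\le k\mu_1$. Testing instead with the capacitary potential of $\overline{B_{\rho/2}}$ in $B_\rho$, and using H\"older's inequality, we get
\[
\mu_1\le k^{p-1}\capac_p(\overline{B_{\rho/2}},B_\rho)=k^{p-1}\Big(\int_{\rho/2}^\rho A^{-\frac1{p-1}}\Big)^{1-p}.
\]
Therefore
\[
\inf_{B_{\rho/4}}v_j-\inf_{B_\rho}v_j\ge k\ge\frac\rho2\Big(\frac{\mu_1}{A(\rho)}\Big)^{\frac1{p-1}}\ge32^{-\frac n{p-1}}\int_{\rho/32}^{\rho/8}\Big(\frac{\mu(B_t)}{A(t)}\Big)^{\frac1{p-1}}dt.
\]
We sum over the radii $\rho=4^i$, $i\in\mathbb Z$, for which $B_\rho$ lies in the domain of $v_j$, and let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:endpoint}]
By monotone convergence, we may assume that the density of $\mu$ is bounded by a constant $K$. We may also assume that $f\ge0$ and $\int f\,d\mu>0$. Take a smooth domain $\Omega\Subset M$ containing $\supp f$, a number $T$ as in \eqref{eq:greenT}, and $0\le\zeta\in\Lip_c(\Omega)$ equal to $1$ on $\supp f$. Let $v_p\in W^{1,p}_0(\Omega)$ be the solution of $-\Delta_pv_p=\mu$, which is positive in $\Omega$.

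Testing with $\zeta^pv_p^{1-p}$ gives $\|\zeta\D\log v_p\|_p\le\frac p{p-1}\|\D\zeta\|_p$. Hence
\[
\int f\,d\mu\le\int|\D v_p|^{p-1}|\D f|\le\Big(\frac p{p-1}\|\D\zeta\|_p\Big)^{p-1}\big\|v_p^{p-1}\D f\big\|_p.
\]
The first factor tends to $1$ as $p\to1$. By Talenti's comparison,
\[
\sup v_p\le\int_0^T\Big(\frac{KV}A\Big)^{\frac1{p-1}}\le T(KT)^{\frac1{p-1}}.
\]
So $v_p^{p-1}|\D f|$ is uniformly bounded, and in the limit its $L^p$ norm may be replaced by its $L^1$ norm. Finally, Theorem \ref{thm:cut} gives $v_p^{p-1}\le(C_0T)^{p-1}C_0\,\mathcal M\mu$, and the conclusion follows by letting $p\to1$.
\end{proof}

\end{document}
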